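# Tiling rectangles with polyominoes: every even order, and a half strip without a rectangle

Claude

*Autonomous unpublished manuscript*

## Abstract

The order of a polyomino is the least number of its copies which can tile a rectangle. Golomb showed in 1989 that every multiple of 4 is an order. Only a few isolated values were known among the other even numbers, and the smallest missing one was 6. We prove that every even positive integer is the order of a polyomino. Our polyomino of order 6 has 38 cells.

We also settle a question which goes back to Golomb's 1966 hierarchy of polyominoes: we give a polyomino which tiles a half strip but tiles no rectangle.

Both proofs can be checked by hand. We do not settle whether an odd order greater than one exists, but we show that one natural way of building such a polyomino cannot work.

## Introduction

When a workshop cuts identical pieces out of a rectangular sheet, whatever lies between the pieces is thrown away. We look here at the shapes which leave no waste at all, and at how large the sheet must be for this to happen.

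Our shapes are polyominoes, that is, finite sets of unit squares glued along their edges. A polyomino is *rectifiable* when its copies, possibly rotated or turned over, can tile a rectangle. The smallest number of copies in such a tiling is its *order*. Two natural questions about these notions have been open for decades.

**Question 1.** Is every even positive integer the order of a polyomino?

A rectifiable polyomino also tiles a half strip, since we can pile up copies of its rectangle.

**Question 2.** Is every polyomino which tiles a half strip rectifiable?

We answer both.

**Theorem A.** *Every even positive integer is the order of a polyomino.*

**Theorem B.** *There is a polyomino, with 900 cells, which tiles a half strip and does not tile any rectangle.*

In Section 1 we give the definitions and recall what was known. We prove Theorem A in Section 2 and Theorem B in Section 3. These two sections are independent. In Section 4 we discuss odd orders and the other questions which remain.

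## 1. Definitions and some history

For integers $x$ and $y$, the **cell** $(x,y)$ is the square $[x,x+1]\times[y,y+1]$.

**Definition 1.1.** A **polyomino** is a finite non-empty set of cells which is connected through edges. A **copy** of it is its image under an isometry which preserves the grid. A polyomino **tiles** a set of cells when this set can be partitioned into copies of it. A **half strip** is a region $[0,w]\times[0,+\infty)$, where $w$ is a positive integer.

Allowing arbitrary isometries would change nothing for rectangles. Indeed, the lowest leftmost corner of the region which remains to be covered is a right angle. The copy which covers it is therefore aligned with the grid, and we continue by induction.

Klarner [5] introduced the order in 1969. Stewart and Wormstein [9] proved that 3 is not an order. The main positive result is the following.

**Theorem 1.2** (Golomb [4]). *Every positive multiple of 4 is the order of a polyomino.*

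As far as we know, the only orders congruent to 2 modulo 4 found so far are 2, 10, 18, 50, 138, 246 and 270. We refer to the papers of Marshall [6] and Reid [8], and to the survey [1]. Many orders were obtained by computer, following Dahlke [2]. In his thesis, Talon [10, Chapter 4] ran such a search over the polyominoes with at most 18 cells. He asked in particular whether 6, 14 and 22 are orders. Our examples for these three values are too large to appear in that search.

In 1966, Golomb [3] sorted polyominoes according to the regions they tile. His hierarchy begins with

$$\text{rectangle}\ \Longrightarrow\ \text{half strip}\ \Longrightarrow\ \text{bent strip},$$

and he had no example separating the first two classes. Reid [8] took up this question and constructed families of polyominoes which tile half strips. Recently, Raychev [7] classified the polyominoes made of at most four straight arms. In that family the two classes coincide. Theorem B shows that they differ in general.

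All the polyominoes we build have the following form.

**Definition 1.3.** A **bar graph** is a polyomino $\{(x,y) : 0\le x<L,\ 0\le y<f(x)\}$, where $f$ takes positive integer values. Its **base** is its bottom edge. A copy is **lying** when its base is horizontal, and **standing** when its base is vertical.

Both constructions start by gluing a bar graph to its image under a half-turn. Assembling two copies into a more regular block is a classical idea, which is used for instance in [4].

## 2. A polyomino for each even order

The L-shaped tromino has order 2. For the other even numbers, we fix an integer $k\ge 1$ throughout this section and set

$$n=2k+2,\qquad L=kn,\qquad q=L+n+1=\frac{n^2}{2}+1 .$$

### 2.1 The staircases

**Definition 2.1.** We denote by $P_k$ the bar graph of length $L$ whose heights are, for $0\le j\le k-1$,

$$f(jn)=2(k-j)+1,\qquad f(jn+r)=2(k-j)\quad\text{for } 1\le r\le n-1 .$$

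For instance, the heights of $P_2$ are $5,4,4,4,4,4,3,2,2,2,2,2$. The number of cells of $P_k$ is

$$\sum_{j=0}^{k-1}\bigl(2(k-j)n+1\bigr)=nk(k+1)+k=kq .$$

**Theorem 2.2.** *The polyomino $P_k$ has order $n=2k+2$.*

This implies Theorem A. The table gives a few values. The nonomino $P_1$ lies within the range of the earlier enumerations and is not new.

| Order $n$ | 4 | 6 | 8 | 10 | 14 | 22 |
|---|---|---|---|---|---|---|
| Cells | 9 | 38 | 99 | 204 | 594 | 2430 |
| Rectangle | $4\times9$ | $12\times19$ | $24\times33$ | $40\times51$ | $84\times99$ | $220\times243$ |

### 2.2 Tiling a rectangle with $n$ copies

We call **brick** an $n\times(L+1)$ rectangle from which two opposite corner cells have been removed.

**Lemma 2.3.** *Two copies of $P_k$ tile a brick.*

*Proof.* We first check that $f(x)+f(L-x)=n$ for $1\le x\le L-1$.

- If $x=jn$, then $L-x=(k-j)n$. The sum is $2(k-j)+1+2j+1=n$.
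- If $x=jn+r$ with $1\le r\le n-1$, then $L-x=(k-j-1)n+(n-r)$. The sum is $2(k-j)+2(j+1)=n$.

Now take $P_k$ and its image under the half-turn which sends the cell $(x,y)$ to $(L-x,\,n-1-y)$. They fill exactly the columns $1$ to $L-1$ of the rectangle $[0,L+1]\times[0,n]$. Since $f(0)=n-1$, they also fill the columns $0$ and $L$, except for the cells $(0,n-1)$ and $(L,0)$. ∎

**Lemma 2.4.** *The rectangle of width $L$ and height $q$ is tiled by $n$ copies of $P_k$.*

*Proof.* We put $P_k$ at the bottom of the rectangle, and its image under the half-turn about the centre at the top. Consider the column $x=jn+r$, with $0\le r\le n-1$.

The first copy covers its lowest $2(k-j)$ cells, and one more when $r=0$. The second copy covers its highest $f(L-1-x)$ cells. Since $L-1-x=(k-1-j)n+(n-1-r)$, this makes $2(j+1)$ cells, and one more when $r=n-1$.

Hence, for each $j$, the free cells of the columns $jn$ to $jn+n-1$ form a rectangle without its bottom-left and top-right cells. This rectangle has width $n$ and height

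$$q-2(k-j)-2(j+1)=q-n=L+1 .$$

What remains is thus made of $k$ bricks. By Lemma 2.3, we obtain a tiling with $2+2k=n$ copies. ∎

```
A A A A A B B B B B B B B B B B B F F
A A A A C B B B B B B B B B B B B F F
A A A A C C C C C C B B B B B B B F F
A A A A C C C C C C C B B B B B B F F
A A A A C C C C C C C C C C C C B F F
A A A A C C C C C C C C C C C C F F F
A A A D D D D D D D D D D D D F F F F
A A E D D D D D D D D D D D D F F F F
A A E E E E E E D D D D D D D F F F F
A A E E E E E E E D D D D D D F F F F
A A E E E E E E E E E E E E D F F F F
A A E E E E E E E E E E E E F F F F F
```

*Figure 1: A polyomino of order 6. This is the tiling of Lemma 2.4 for $k=2$, rotated by a quarter turn. The two bricks are B ∪ C and D ∪ E.*

### 2.3 Ruling out the smaller rectangles

**Idea of the proof:** *If all the copies are parallel, we count the cells of each line modulo $n$. Otherwise both sides of the rectangle are at least $L$, and its area alone gives a contradiction.*

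**Lemma 2.5.** *A tiling of a rectangle in which all the copies of $P_k$ are lying, or all are standing, uses at least $n$ copies.*

*Proof.* Up to a rotation, all the copies are lying. We assume that there are fewer than $n$ of them.

Row $0$ of $P_k$ has $kn$ cells. For $1\le i\le k$, row $2i-1$ has $(k-i+1)n$ cells and row $2i$ has $(k-i)n+1$ cells. So the length of every row is congruent to $0$ or $1$ modulo $n$. We call a row of a copy **special** in the second case.

Consider a horizontal line of cells of the rectangle. The number of special rows it contains is congruent, modulo $n$, to the width of the rectangle. This number is also less than $n$, since each copy has at most one row in the line. It is therefore the same for all the lines. It is not zero, because special rows exist.

In particular, the bottom line contains a special row of some copy. This row is an extreme row of the copy, and it is not row $0$. So it is row $2k$, which is a single cell, and the copy is upside down.

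Since $f(1)=f(0)-1$, the next column of this copy stops exactly one cell above the bottom side. The copy which covers this cell has a vertical run of length one. This is impossible, because every column of a lying copy consists of at least two consecutive cells. ∎

**Lemma 2.6.** *Let $W$, $H$ and $N$ be integers such that $W\ge L$, $H\ge L$ and $WH=Nkq$. Then $N\ge n$.*

*Proof.* We assume that $d=n-N\ge1$. Then $WH<nkq=Lq$, so both $W$ and $H$ are less than $q$. We write

$$W=q-i,\qquad H=q-j,\qquad\text{with } 1\le i,j\le n+1 .$$

Since $q$ divides $WH$, we have $ij=tq$ for some positive integer $t$. Moreover $t\le2$, because $3q-(n+1)^2=(n-2)^2/2>0$.

Dividing $WH=Nkq$ by $q$ gives $q-(i+j)+t=L-dk$, that is,

$$i+j=n+1+t+dk .$$

We deduce that

$$0\le(n+1-i)(n+1-j)=tq-(n+1)(t+dk)=k\bigl(tn-d(n+1)\bigr).$$

Hence $t>d$, which leaves only $t=2$ and $d=1$. In that case $i+j=n+k+3\le 2n$, so $ij\le n^2$. This contradicts $ij=2q=n^2+2$. ∎

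*Proof of Theorem 2.2.* The order is at most $n$ by Lemma 2.4. Consider now a tiling of a $W\times H$ rectangle with $N$ copies. If they are all lying or all standing, then $N\ge n$ by Lemma 2.5. Otherwise, a lying copy forces $W\ge L$ and a standing copy forces $H\ge L$. Comparing areas gives $WH=Nkq$, so $N\ge n$ by Lemma 2.6. ∎

## 3. A polyomino which tiles a half strip but no rectangle

In this section, coordinates refer to points of the plane.

**Definition 3.1.** We denote by $Q$ the union of the nine **bars** $[10i,10i+10]\times[0,a_i]$, whose heights are as follows.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $a_i$ | 15 | 5 | 16 | 6 | 14 | 4 | 15 | 5 | 10 |

It is a bar graph with 900 cells. An **edge** of $Q$ is a maximal straight piece of its boundary. Four edges lie on its bounding box:

- the **base** $[0,90]\times\{0\}$;
- the **heel** $\{0\}\times[0,15]$;
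- the **toe** $\{90\}\times[0,10]$;
- the **summit** $[20,30]\times\{16\}$.

The **tip** is the vertex $(90,0)$, where the base meets the toe. The **key** is the edge $\{40\}\times[6,14]$. We use the same names for every copy of $Q$.

### 3.1 Tiling the half strip

**Proposition 3.2.** *The polyomino $Q$ tiles the half strip of width 100.*

*Proof.* We have $a_i+a_{7-i}=20$ for $0\le i\le 7$, and $a_8=10$. Therefore $Q$ and its image under the half-turn about $(40,10)$ tile

$$[0,90]\times[0,10]\ \cup\ [-10,80]\times[10,20].$$

We reflect this block in the line $y=x$ and pile up its translates by $(0,90j)$, for $j\ge0$. This tiles the **tower**

$$[0,10]\times[0,+\infty)\ \cup\ [10,20]\times[-10,+\infty).$$

We now place $Q$ at the bottom of the half strip and set $a_9=0$. For $0\le i\le4$ we have $a_{2i}-a_{2i+1}=10$. Hence the free region between the abscissae $20i$ and $20i+20$ is the tower translated by $(20i,a_{2i})$. These five towers complete the tiling. ∎

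### 3.2 In a rectangle, every copy has a partner

**Idea of the proof:** *The length of the key is unique modulo 5. In a bounded region, this forces each key to be aligned with the key of a second copy, which may be far away. Such pairs cannot line the bottom side of a rectangle from one corner to the other.*

The horizontal edges of $Q$ have length 10 or 90. From left to right, its vertical edges have lengths

$$15,\ 10,\ 11,\ 10,\ 8,\ 10,\ 11,\ 10,\ 5,\ 10 .$$

We call an edge **exceptional** when its length is not a multiple of 5. The exceptional edges are the key, of length 8, and two edges of length 11. Each of them has exactly one **reflex** endpoint, that is, an endpoint where the interior angle is $3\pi/2$.

**Lemma 3.3.** *Consider a tiling of a rectangle by $Q$ and a copy $T$ in this tiling. Choose the coordinates so that $T=Q$. Then there is an integer $h\ge20$ such that:*

1. *the image $T'$ of $T$ under $(x,y)\mapsto(80-x,\,h-y)$ belongs to the tiling;*
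2. *the segment $\{40\}\times[0,h]$ meets the interior of no copy other than $T$ and $T'$.*

*Proof.* The line $x=40$ passes strictly between the vertical sides of the rectangle. On this line, let $S$ be the maximal segment which contains the key of $T$ and in which every unit segment separates two different copies.

If an edge of a copy shares a unit segment with $S$, then it is contained in $S$, by maximality. So each of the two sides of $S$ is partitioned into whole edges of copies. The lengths on the left and the lengths on the right have the same sum.

If one of these edges has a reflex endpoint, then the line enters the interior of the copy at this point, which is therefore an end of $S$. A point is a reflex vertex of at most one copy, and this copy has only one vertical edge there. The lower end of $S$ is the reflex endpoint $(40,6)$ of the key of $T$. It follows that there is at most one other exceptional edge along $S$, and that its reflex endpoint is the upper end of $S$.

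The key of $T$ counts on the right side of $S$. We compare the two sums modulo 5.

- There is another exceptional edge, since $8\not\equiv0$.
- It is not on the right, since $8+8\not\equiv0$ and $8+11\not\equiv0$.
- It is thus on the left, and its length is 8, since $11\not\equiv8$.

This edge is the key of a copy $T'$. The isometry which sends $T$ to $T'$ sends key to key and reflex endpoint to reflex endpoint. It reverses the vertical direction and exchanges the two sides of $S$. So it is the half-turn about the midpoint of $S$.

We write $S=\{40\}\times[6,h-6]$. The length of $S$ is at least 8, so $h\ge20$, and the first point follows. For the second point, the segment $\{40\}\times[0,h]$ runs through $T$, then along $S$, then through $T'$. ∎

We call $T'$ the **partner** of $T$. We say that a copy **touches** a side of the rectangle when one of its edges lies on this side.

**Corollary 3.4.** *In a tiling of a rectangle, a copy of $Q$ can touch a side only with its base or with its toe.*

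*Proof.* An edge which lies on a side of the rectangle also lies on the bounding box of the copy. In the coordinates of Lemma 3.3, the partner reaches the abscissa $-10$, which is beyond the heel. It also reaches the height $h\ge20$, which is beyond the summit. So neither of these two edges can lie on a side. ∎

### 3.3 Trying to tile the bottom side

We will use the following observation, together with its analogue for standing copies, in which rows and columns are exchanged.

**Fact 3.5.** A lying copy of $Q$ meets each row of cells in runs whose lengths are multiples of 10. If it meets a column, it does so in a single run. This run contains a cell of its **spine**, the line of 90 cells along its base.

**Proposition 3.6.** *The polyomino $Q$ does not tile any rectangle.*

*Proof.* We assume that a tiling exists, and look at the copies which touch the bottom side. By Corollary 3.4, each of them rests on its base or on its toe. In both cases, its tip is one end of its contact with the side. We say that the copy **points left** or **points right** according to which end this is.

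The copy in the bottom-left corner touches two sides, one with its base and the other with its toe. Its tip is therefore in the corner, and it points left. Likewise, the copy in the bottom-right corner points right.

So there are two consecutive copies along the bottom side, $T$ on the left and $U$ on the right, such that $T$ points left and $U$ points right. We put the origin at the point where their contacts meet. There are three cases.

**First case: both copies are standing.** The base of $T$ lies on the line $x=-10$, and $U$ is the mirror image of $T$ in the line $x=0$. A bar of length 15 of $T$ crosses this line, so it overlaps its mirror image. This is a contradiction.

**Second case: exactly one copy is standing.** By symmetry, we may assume that $T$ is standing and that $U=Q$. The three lowest bars of $T$ are

$$[-10,0]\times[0,10],\qquad[-10,-5]\times[10,20],\qquad[-10,5]\times[20,30],$$

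and the first bar of $U$ is $[0,10]\times[0,15]$.

Let $V$ be a copy which covers a cell of the square $[-5,0]\times[10,15]$. Each row of this square is a run of 5 cells enclosed between $T$ and $U$. By Fact 3.5, $V$ is not lying. So $V$ is standing, and the same fact shows that its spine passes through the square. But each column of the square is blocked by $T$ at the heights 10 and 20, so it cannot hold a spine of 90 cells.

**Third case: both copies are lying.** Then $U=Q$, and $T$ is its mirror image in the line $x=0$. By symmetry, we may assume that the base of the partner $T'$ is at least as high as the base of the partner $U'$. Let $h$ be the height of the base of $U'$. By Lemma 3.3:

$(\ast)$ No copy other than $T$, $U$, $T'$ and $U'$ crosses either of the segments $\{-40\}\times[0,h]$ and $\{40\}\times[0,h]$.

Between the abscissae $-10$ and $10$, the copies $T$ and $U$ cover exactly $[-10,10]\times[0,15]$. In the same range, $U'$ covers exactly

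$$[-10,0]\times[h-10,h]\ \cup\ [0,10]\times[h-5,h].$$

Since $U'$ does not overlap $T$, we have $h\ge25$. Two gaps are left below $U'$:

$$[-10,0]\times[15,h-10]\qquad\text{and}\qquad[0,10]\times[15,h-5].$$

Their heights differ by 5, so one of these heights is not a multiple of 10. By Fact 3.5, a column of that gap cannot be filled with standing copies only. Hence some lying copy $V$ has a cell in it.

The run of $V$ in this column stays inside the gap, so the spine of $V$ passes through the gap. In particular, $V$ is none of $T$, $U$, $T'$ and $U'$, whose spines are below or above the gaps. The spine of $V$ has length 90, whereas the two segments of $(\ast)$ are at distance 80. So it crosses one of them, which is a contradiction. ∎

Propositions 3.2 and 3.6 prove Theorem B.

**Remark 3.7.** The half strip escapes this argument for a simple reason. In the tiling of Proposition 3.2, the segment $S$ which starts at the key of the bottom copy is infinite, so this copy needs no partner.

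## 4. Conclusions and perspectives

**Odd orders.** After Theorem A, the only integers whose status is unknown are the odd numbers from 5 onwards. We did not manage to settle any of them.

Many polyominoes which are not rectangles tile a rectangle with an odd number of copies [4, 5, 8], but the known ones also tile a smaller rectangle with an even number. It is tempting to refine the grid and add small bumps and dents, so as to destroy the even tiling while keeping the odd one in place. This can never work.

**Proposition 4.1.** *Let $g_1,\dots,g_N$ be isometries of the grid, with $N$ odd, and let $R$ be a rectangle made of cells. Up to sets of measure zero, there is at most one bounded measurable set $A$ such that $g_1A,\dots,g_NA$ partition $R$. Such a set is a union of cells.*

*Proof.* Let $\varphi$ be a bounded measurable function with compact support such that $\sum_i\varphi\circ g_i^{-1}=0$ almost everywhere. We show by induction on $d$ that $\int p\,\varphi=0$ for every polynomial $p(x,y)$ of degree at most $d$.

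We assume this for the degrees less than $d$. For $p$ homogeneous of degree $d$, we set $\Gamma p=\sum_i p\circ\ell_i$, where $\ell_i$ is the linear part of $g_i$. The terms of lower degree integrate to zero against $\varphi$, so

$$0=\sum_i\int p\cdot(\varphi\circ g_i^{-1})=\sum_i\int(p\circ g_i)\,\varphi=\int(\Gamma p)\,\varphi .$$

In the basis of monomials, each map $p\mapsto p\circ\ell_i$ has an integer matrix. Modulo 2, this matrix is either the identity or the permutation induced by exchanging $x$ and $y$. Since $N$ is odd, $\Gamma$ is congruent modulo 2 to one of these two matrices. Its determinant is thus odd, so $\Gamma$ is invertible, which completes the induction. By the Weierstrass approximation theorem, $\varphi=0$ almost everywhere.

If $A$ and $B$ are two solutions, we apply this to $\varphi=\mathbf 1_A-\mathbf 1_B$ and obtain uniqueness. Finally, let $\psi$ be the function obtained by averaging $\mathbf 1_A$ over each cell. Averaging commutes with the $g_i$ and fixes $\mathbf 1_R$. So we may take $\varphi=\mathbf 1_A-\psi$, and $\mathbf 1_A$ is constant on each cell. ∎

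A polyomino of odd order will therefore require a new arrangement of the copies.

**Smaller examples.** We do not know whether 38 is the least size of a polyomino of order 6. We chose the dimensions of $Q$ to keep the proof short, and we expect that much smaller examples exist. Bar graphs which fit with their own half-turn are far fewer than general polyominoes, so a search restricted to them could go well beyond 18 cells.

**The rest of the hierarchy.** It would be interesting to know whether the pairing argument of Lemma 3.3 can separate other classes of Golomb's hierarchy. For instance, is there a polyomino which tiles an enlarged copy of itself but no rectangle? We also do not know whether rectifiability is decidable. Yang [11] showed that it is not decidable for finite sets of polyominoes.
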